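\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}

\title{Step Sizes Alone Cannot Accelerate\\ Langevin Monte Carlo}
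\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient descent can be accelerated without momentum by varying its step
size. We prove that the analogous statement for sampling is false. For
every large condition number $\kappa=L/K$ we construct one smooth,
$K$-strongly convex potential, in dimension polylogarithmic in $\kappa$,
on which noisy gradient descent needs order $\kappa/\log\kappa$ iterations
to reach total variation error $1/4$. The step sizes are arbitrary in
$[0,1/K]$, a range containing the Chebyshev and silver schedules, and the
noise has any rotation-invariant law. Both may depend on the target, on
time and on the entire past, and the initial law may be warm. The bound is
sharp up to logarithmic factors. The target is within $1/\kappa$ of a
Gaussian law that the same class of algorithms samples exactly in two
iterations. The proof uses a parabolic coordinate which gradient steps of
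any admissible length can barely push below its value at the mode, and a
negative power of which is superharmonic. We also prove a lower bound of
order $\kappa$ for the backward Euler and implicit midpoint Langevin
algorithms with arbitrary adaptive step sizes, even when the implicit
equations are solved for free. On Gaussian targets, in contrast, one
explicit schedule attains the order $\sqrt\kappa$. The obstruction
therefore appears neither in optimization nor in Gaussian sampling.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $U:\R^d\to\R$ be $K$-strongly convex with $L$-Lipschitz gradient, and
put $\kappa=L/K$. The unadjusted Langevin algorithm
\begin{equation}\label{eq:ULA}
 Z_{k+1}=Z_k-h\nabla U(Z_k)+\sqrt{2h}\,\xi_{k+1},
 \qquad \xi_k\sim\cN(0,\Id_d)\text{ independent},
\end{equation}
approximately samples $\pi\propto e^{-U}$. With a constant step size its
cost is linear in $\kappa$, like that of gradient descent. Samplers that
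carry a velocity can do better. The bouncy particle sampler, for instance,
reaches constant total variation error from a cold start with
$O(\sqrt\kappa\,d^2\log\kappa)$ expected gradient evaluations
\cite{LuLuo}.

Adding a velocity is not always enough. Bou-Rabee \cite{BouRabee} proved
that no fixed tuning of the standard Strang splittings of kinetic Langevin
dynamics has an accelerated cold-start rate. His obstruction comes from
optimization: without noise these schemes are heavy-ball methods, whose
failure to accelerate was shown in \cite{GTD}. As he points out, the
argument does not address warm starts, parameters that depend on the
target, or parameters that vary in time.

In optimization, parameters that vary in time are powerful enough to give
acceleration with no momentum at all. Chebyshev step sizes minimize
quadratics in $O(\sqrt\kappa\log(1/\eps))$ gradient steps \cite{Young}.
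The silver step sizes of Altschuler and Parrilo \cite{AP} minimize every
smooth strongly convex function in $O(\kappa^{0.7865}\log(1/\eps))$
gradient steps. There is also evidence on the sampling side. On Gaussian
targets, the implicit midpoint version of \eqref{eq:ULA} with a long step
has no bias and relaxes in $O(\sqrt\kappa)$ iterations \cite{Klatzer}. It
is therefore natural to ask whether the velocity can be dispensed with.

\begin{question}\label{q}
Can Langevin Monte Carlo sample all smooth strongly log-concave targets in
$\kappa^{1-\alpha}\operatorname{poly}(d)$ iterations, for some $\alpha>0$,
through a suitable choice of step sizes and noise levels alone?
\end{question}

Since gradient descent does accelerate, a negative answer cannot be
imported from optimization. Proposition~\ref{prop:gaussian} below shows
that it cannot come from Gaussian targets either.

\subsection{Contributions}

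Theorem~\ref{thm:explicit} answers Question~\ref{q} in the negative for
explicit steps of length at most $1/K$. The algorithm is granted all three
freedoms mentioned above. It may start warm, it may know the target, and
it may choose each step size and each noise law after seeing the whole
past. One potential defeats all such choices. The conclusion is a
hitting-time bound: for order $\kappa/\log\kappa$ iterations, no iterate
enters a fixed set that carries two fifths of the target.

Informally, the mechanism is as follows. To sample a wide direction
quickly, the algorithm must inject a large amount of noise. The noise is
isotropic, so it also throws the iterate far up the sides of the narrow
directions. On a Gaussian target, gradient steps undo this at no cost. We
shape the tails of the potential so that the way back down always
displaces the iterate to the same side along the wide direction, and by
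more than the noise gained. Parabolic coordinates turn this description
into two short inequalities, Lemmas~\ref{lem:gradient} and~\ref{lem:noise}.

Theorem~\ref{thm:implicit} gives a negative answer for implicit steps of
any length. Their defect is the opposite one. A long implicit step
evaluates the gradient close to the floor of the valley, and so it misses
forces that act only at typical amplitudes of the narrow directions.

\subsection{Setting and notation}

For $0<K<L$, let $\cU^d_{K,L}$ be the set of $U\in C^\infty(\R^d)$ with
$K\Id\preceq\nabla^2U\preceq L\Id$ everywhere. We write $z_*$ for the
minimizer of $U$ and $\pi$ for the probability measure proportional to
$e^{-U}$. Total variation distance is
$\norm{\nu-\nu'}_{\TV}=\sup_A\abs{\nu(A)-\nu'(A)}$. The letters $c,C$ and
$\kappa_0$ denote positive absolute constants.

Let $(Z_k)_{k\ge0}$ be adapted to a filtration $(\cF_k)$. We call it an
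\emph{explicit scheme} for $U$ if
\begin{equation}\label{eq:explicit}
 Z_{k+1}=Z_k-h_k\nabla U(Z_k)+\zeta_{k+1},
\end{equation}
where $h_k\in[0,1/K]$ is $\cF_k$-measurable and the conditional law of
$\zeta_{k+1}$ given $\cF_k$ is rotation invariant. The noise may vanish or
have no moments, and its size need not be related to $h_k$. The range
$[0,1/K]$ contains the Chebyshev and silver step sizes, as well as those
given by exact line search and by the Barzilai--Borwein rule. Decreasing
and cyclical schedules \cite{DK,Cyclical} within this range are covered,
with any annealing of the temperature.

We call $(Z_k)$ an \emph{implicit scheme} for $U$ if
\begin{equation}\label{eq:implicit}
 Z_{k+1}=Z_k-h_k\nabla U(\bar Z_k)+\sqrt{2h_k}\,\xi_{k+1},
 \qquad \bar Z_k=(1-\theta_k)Z_k+\theta_kZ_{k+1},
\end{equation}
where $h_k\ge0$ and $\theta_k\in[1/2,1]$ are $\cF_k$-measurable, and
$\xi_{k+1}\sim\cN(0,\Id_d)$ is $\cF_{k+1}$-measurable and independent of
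$\cF_k$. By convexity, \eqref{eq:implicit} has a unique solution. The
choices $\theta_k=1$ and $\theta_k=1/2$ give the backward Euler (proximal)
and implicit midpoint algorithms.

If $(Z_k)$ is a scheme of either kind for $U\in\cU^d_{K,L}$, then
$(Z_k/a)$ is a scheme of the same kind for
$U(a\,\cdot)\in\cU^d_{a^2K,a^2L}$, with step sizes $h_k/a^2$. In the
proofs we may therefore fix any convenient value of $L$.

\subsection{Main results}

\begin{theorem}[Non-acceleration of explicit schemes]\label{thm:explicit}
Let $\kappa=L/K\ge\kappa_0$ and $d\ge C(\log\kappa)^{3/2}$. There are
$U\in\cU^d_{K,L}$, a closed set $A$ with $\pi(A)\ge2/5$, and a closed
half-space $B\ni z_*$ with $\pi(B)\ge1/2$, such that:
\begin{enumerate}
\item[\rm(i)] Every explicit scheme for $U$ with $Z_0\in B$ satisfies
\begin{equation}\label{eq:hitting}
 \Pp\bigl(Z_k\in A\text{ for some }k\le c\kappa/\log\kappa\bigr)
 \le\frac1\kappa .
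\end{equation}
In particular, $\norm{\Law(Z_k)-\pi}_{\TV}\ge1/3$ for every
$k\le c\kappa/\log\kappa$, and also for every random index in this range.
\item[\rm(ii)] There is a quadratic $\bar U\in\cU^d_{K,L}$ with minimizer
$z_*$ whose Gaussian law $\bar\pi$ satisfies
$\norm{\pi-\bar\pi}_{\TV}\le1/\kappa$. An explicit scheme for $\bar U$
started at $z_*$ has $\Law(Z_2)=\bar\pi$.
\end{enumerate}
\end{theorem}

Part (i) applies to the start at the mode. It also applies to the warm
start $\pi(\,\cdot\mid B)$, whose density with respect to $\pi$ is at most
$2$. The theorem is proved in Section~\ref{sec:explicit}. It becomes false
if the bound $1/K$ on the step sizes is raised to $3/K$
(Remark~\ref{rem:cap}).

\begin{theorem}[Non-acceleration of implicit schemes]\label{thm:implicit}
Let $\kappa=L/K\ge\kappa_0$ and $d\ge C\log\kappa$. There are
$U\in\cU^d_{K,L}$ and a slab $D$ with $\pi(D)\le1/\kappa$ such that every
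implicit scheme for $U$ with $Z_0=z_*$ satisfies
\[
 \Pp\bigl(Z_k\in D\text{ for all }k\le c\kappa\bigr)\ge1-\frac1\kappa .
\]
In particular, $\norm{\Law(Z_k)-\pi}_{\TV}\ge1-2/\kappa$ for all
$k\le c\kappa$.
\end{theorem}

This is proved in Section~\ref{sec:implicit}. The last two results, proved
in Section~\ref{sec:upper}, are upper bounds. The first shows that a
single schedule, chosen without knowledge of the target, fully accelerates
Gaussian sampling.

\begin{proposition}[Gaussian benchmark]\label{prop:gaussian}
For every $0<K<L$, $d\ge1$ and $\eps\in(0,1)$ there are deterministic
$h_k\in[0,1/K]$ and $\sigma_k\ge0$, $0\le k<N$, with
\[
 N\le C\,\frac{\sqrt d}{\eps}\Bigl(\sqrt\kappa+\log\frac d\eps\Bigr),
\]
such that for every quadratic $U\in\cU^d_{K,L}$ the scheme
\eqref{eq:explicit} with $Z_0=z_*$ and $\zeta_{k+1}=\sigma_k\xi_{k+1}$
satisfies $\norm{\Law(Z_N)-\pi}_{\TV}\le\eps$.
\end{proposition}

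\begin{corollary}[The optimal exponent is one]\label{cor:sharp}
Let $N_*(\kappa,d)$ be the least $N$ such that every $U\in\cU^d_{K,L}$
admits an explicit scheme with $Z_0=z_*$ and
$\norm{\Law(Z_N)-\pi}_{\TV}\le1/4$. For $\kappa\ge\kappa_0$ and
$d\ge C(\log\kappa)^{3/2}$,
\[
 \frac{c\kappa}{\log\kappa}\le N_*(\kappa,d)\le\lceil128\,\kappa d^2\rceil .
\]
\end{corollary}

In polylogarithmic dimension, and up to logarithmic factors, the recursion
\eqref{eq:explicit} thus samples Gaussians in $\kappa^{1/2}$ iterations
and optimizes in at most $\kappa^{0.7865}$. It needs $\kappa$ iterations
to sample, whereas $\kappa^{1/2}$ gradient evaluations suffice once a
velocity is allowed \cite{LuLuo}.

\subsection{Related work}

The starting point of this paper is \cite{BouRabee}. Sharma \cite{Sharma}
obtained Wasserstein non-acceleration for a wider class of fixed-parameter
samplers with heavy-ball structure. Both results rest on the cycles of
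\cite{GTD}. For gradient descent with predetermined step sizes, the silver
exponent is optimal \cite{LiuYe,JeongHong}. Theorem~\ref{thm:explicit}
shows that the exponent for sampling is strictly larger.

Lower bounds linear in $\kappa$ are known for \eqref{eq:ULA} with a
constant step \cite{AT} and for its Metropolis adjustment \cite{LST}. In
both cases Gaussian targets already force the factor $\kappa$. For
arbitrary gradient algorithms, Gaussians give a lower bound of order
$\sqrt\kappa$ in high dimension \cite{Query}, and this order in $\kappa$
is attained by kinetic samplers \cite{LuLuo,PBPS,YGC}. Gaussian
acceleration of overdamped schemes was studied for stabilized
Runge--Kutta methods in \cite{SKROCK} and for the implicit midpoint rule
in \cite{Klatzer}; see also \cite{HSR} for implicit Langevin algorithms.
Proposition~\ref{prop:gaussian} is a multiscale use of Young's step sizes
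\cite{Young}, in the spirit of these works.

Two ideas in the proofs have precedents. That finite steps and noise drive
a conserved quantity of the gradient flow in a systematic direction is
familiar from the study of stochastic gradient descent
\cite{Kunin,Ziyin}. That implicit integrators with long steps can
misrepresent the law of fast variables, and hence the averaged force on
slow ones, was shown by Li, Abdulle and E \cite{LAE}. The contribution
here is to realize these effects inside $\cU^d_{K,L}$, with quantitative
bounds that hold for all adaptive schedules at once.

\subsection{Organization of the paper}

Section~\ref{sec:potential} builds the potential of
Theorem~\ref{thm:explicit}, and Section~\ref{sec:explicit} analyzes
explicit schemes on it. Section~\ref{sec:implicit} treats implicit
schemes, and Section~\ref{sec:upper} contains the upper bounds.
Section~\ref{sec:discussion} describes what remains open.

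\section{A potential in parabolic coordinates}\label{sec:potential}

In this section we define the potential, bound its Hessian
(Lemma~\ref{lem:class}), and show that its Gibbs measure is nearly
Gaussian (Lemma~\ref{lem:bulk}).

Write $z=(x,y)\in\R\times\R^n$. The parabolic coordinates of $z$ are
\[
 u=u(z)=\abs z+x,\qquad v=v(z)=\abs z-x .
\]
They are nonnegative and convex, and
\begin{equation}\label{eq:parabolic}
 2x=u-v,\qquad \abs y^2=uv,\qquad
 \nabla u=\frac{(u,y)}{\abs z},\qquad
 \nabla v=\frac{(-v,y)}{\abs z}.
\end{equation}
In particular $\nabla u\cdot\nabla v=0$. A gradient step for any function
of $v$ is thus tangent to a level set of the convex function $u$, and
cannot decrease $u$, however long it is. Our potential is a function of
$v$ in its tails, up to smaller terms, and is quadratic where $\pi$
lives.

Fix two smooth functions on $\R$. The first, $\chi$, is nondecreasing,
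with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The second,
$\psi$, is even and convex, with $\psi(t)=\abs t$ for $\abs t\ge1/2$. Put
$C_\psi=\norm{\psi''}_\infty\ge2$ and
$L_0=6+3C_\psi+12C_\psi\norm{\chi'}_\infty$. We work with $L=L_0$ and
$K=m:=L_0/\kappa$, and set
\begin{equation}\label{eq:parameters}
\begin{gathered}
 p=\lceil128(\log\kappa)^{3/2}\rceil,\qquad n=2p+2,\qquad R=3\sqrt n,\\
 b=4\sqrt{\frac{\log\kappa}m},\qquad r=\frac1{4\sqrt m},\qquad
 v_0=\frac{R^2}b,\qquad \eta=\frac{8R^2}{b^2}.
\end{gathered}
\end{equation}
If $\kappa_0$ is large enough, then
\begin{equation}\label{eq:small}
 m\le\tfrac14,\qquad v_0\le r\le b,\qquad 2m^2\le\eta\le\tfrac12 .
\end{equation}
Define $H$ and $f$ on $[0,\infty)$ by $H(0)=H'(0)=f(0)=0$ and
\[
 H''(t)=1-\chi(t/R),\qquad f'(t)=(b+t)\,\chi(t/v_0).
\]
Then $H(t)=t^2/2$ on $[0,R]$ and
$\min\{t,R\}\le H'(t)\le\min\{t,2R\}$. Also $f=0$ on $[0,v_0]$, and
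$f'(t)=b+t$ for $t\ge2v_0$. The function
\[
 w(z)=b\,\psi(\abs z/b)-x
\]
is a smooth version of $v$. It has the same value and gradient as $v$
wherever $\abs z\ge b/2$. With $z_*=(b,0)$, the potential is
\begin{equation}\label{eq:U}
 U(z)=\frac m2\abs{z-z_*}^2+H(\abs y)+f(w(z)).
\end{equation}

\begin{lemma}[Curvature bounds]\label{lem:class}
The potential $U$ belongs to $\cU^{n+1}_{m,L_0}$, and its minimizer is
$z_*$.
\end{lemma}

\begin{proof}
Since $\psi(t)\ge\abs t$ and $\abs{\psi'}\le1$, the smooth convex function
$w$ satisfies
\[
 0\le w\le2\max\{b,\abs z\},\qquad \abs{\nabla w}\le2,\qquad
 \norm{\nabla^2w}\le\frac{C_\psi}{\max\{b,\abs z\}}.
\]
A nonnegative function whose gradient is $(C_\psi/b)$-Lipschitz also
satisfies $\abs{\nabla w}^2\le2C_\psi w/b$. As $f$ is convex and
nondecreasing, $f\circ w$ is convex, with Hessian
$f'(w)\nabla^2w+f''(w)\nabla w\nabla w^\top$. The first term has norm at
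most $3C_\psi$. Because $v_0\le b$,
\[
 f''(w)\le1+\frac{3b\norm{\chi'}_\infty}{v_0}\,\mathbf 1\{w\le2v_0\},
\]
so the second term has norm at most $4+12C_\psi\norm{\chi'}_\infty$. The
Hessian of $H(\abs y)$ lies between $0$ and $\Id$. Adding these bounds
gives $m\Id\preceq\nabla^2U\preceq L_0\Id$. All three terms in
\eqref{eq:U} are nonnegative and vanish at $z_*$.
\end{proof}

Let $\bar\pi$ be the Gaussian law with potential
\[
 \bar U(z)=\frac m2(x-b)^2+\frac{1+m}2\abs y^2,
\]
and define
\[
 S=\{x\ge b/2,\ \abs y\le R\},\qquad
 A=\{u\le2b-r\},\qquad B=\{x\ge b\}.
\]

\begin{lemma}[The target is nearly Gaussian]\label{lem:bulk}
We have $U=\bar U$ on $S$ and $\norm{\pi-\bar\pi}_{\TV}\le2\kappa^{-2}$.
Moreover, $\pi(A)\ge2/5$ and $\pi(B)\ge1/2$.
\end{lemma}

\begin{proof}
On $S$ we have $u\ge2x\ge b$, so $w=v=\abs y^2/u\le v_0$. Hence $f(w)=0$
and $U=\bar U$ there.

Let $\nu\propto e^{-U_1}$, where $U_1$ is the sum of the first two terms
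in \eqref{eq:U}. Under $\nu$, the coordinate $x$ has law $\cN(b,1/m)$, so
$\nu(x<b/2)\le e^{-mb^2/8}=\kappa^{-2}$. The density of $\abs y$ under
$\nu$ has logarithmic derivative at most
$n/t-\min\{t,R\}\le-\sqrt n$ at every $t\ge2\sqrt n$. A translation by
$\sqrt n$ gives $\nu(\abs y>R)\le e^{-n}\le\kappa^{-2}$. Thus
$\nu(S^c)\le2\kappa^{-2}$.

Both $U$ and $\bar U$ are at least $U_1$, with equality on $S$. Therefore
$\pi(S^c)$ and $\bar\pi(S^c)$ are at most $\nu(S^c)$. Since $\pi$ and
$\bar\pi$ have the same conditional law on $S$, their distance is at most
$2\kappa^{-2}$.

If $z\in S$ and $x\le b-r$, then $u=2x+v\le2b-2r+v_0\le2b-r$. Hence
\[
 \pi(A)\ge\bar\pi(x\le b-r)-4\kappa^{-2}
 =\Pp\bigl(\cN(0,1)\le-\tfrac14\bigr)-4\kappa^{-2}\ge\tfrac25,
\]
because the Gaussian probability exceeds $0.401$. Finally
$\partial_xw\le0$, so $U(b+t,y)\le U(b-t,y)$ for $t\ge0$. This gives
$\pi(B)\ge1/2$.
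\end{proof}

\section{Proof of the lower bound for explicit schemes}\label{sec:explicit}

On $B$ we have $u\ge2b$, so a scheme must lower $u$ to $2b-r$ in order to
reach $A$. Section~\ref{sec:gradient} shows that gradient steps do this
slowly, and Section~\ref{sec:noise} shows that noise is unlikely to help.
Section~\ref{sec:proof} combines the two estimates.

\subsection{Gradient steps}\label{sec:gradient}

The loss in the next lemma is no larger for a step of length $1/m$ than
for a step of length one.

\begin{lemma}[One-step bound]\label{lem:gradient}
If $u(z)\ge b$ and $0\le h\le1/m$, then
\[
 u\bigl(z-h\nabla U(z)\bigr)\ge(1-\eta)\min\{u(z),2b\}.
\]
\end{lemma}

\begin{proof}
Write $u,v$ for the coordinates of $z$, and put
$\bar u=\min\{u,2b\}\ge b$ and $u_0=(1-\eta)\bar u$. Since
$\abs z\ge u/2\ge b/2$, we may replace $w$ by $v$ in computing
$\nabla U(z)$. Let $q=H'(\abs y)/\abs y$, with $q=1$ if $y=0$, and set
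\[
 \mu=hm\in[0,1],\qquad s=\frac{hf'(v)}{\abs z}\ge0,\qquad t=\mu+s+hq .
\]
By \eqref{eq:parabolic}, the point $z^+=z-h\nabla U(z)$ has components
\begin{equation}\label{eq:step}
 x^+=(1-\mu)x+\mu b+sv,\qquad y^+=(1-t)y .
\end{equation}

\emph{Case 1: $x\ge b$ or $v\le2v_0$.} Then
\[
 u(z^+)\ge2x^+\ge2\min\{x,b\}=\min\{u-v,2b\}\ge\bar u-2v_0\ge u_0,
\]
since $2v_0\le\eta b$.

\emph{Case 2: $x<b$ and $v>2v_0$.} Now $f'(v)=b+v>x+v=\abs z$, so
$t\ge s\ge h$. It suffices to show that
\[
 \Phi:=\abs{y^+}^2+2u_0x^+-u_0^2\ge0,
\]
because this says that $\abs{z^+}^2\ge(u_0-x^+)^2$. Insert
\eqref{eq:step}, and use $\abs y^2=uv$, $2x=u-v$ and $u\ge(1+\eta)u_0$.
This gives
\[
 \frac\Phi{u_0}\ge
 v\bigl[(1+\eta)(1-t)^2-1+\mu+2s\bigr]
 +\bigl[(1-\mu)u+2\mu b-u_0\bigr].
\]
As $\mu\in[0,1]$, the second bracket is at least
$\bar u-u_0\ge\eta b$. The first bracket equals
$\eta(1-t)^2+t^2-hm-2hq$. Since $h\le t$, it is at least
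\[
 \Bigl(\eta(1-t)^2+\frac{t^2}2-mt\Bigr)+\Bigl(\frac{t^2}2-2qt\Bigr).
\]
The first of these two terms is nonnegative. This is clear if $t\ge2m$.
Otherwise $t\le1/2$, and the term is at least $\eta/4-m^2/2\ge0$ by
\eqref{eq:small}. The second term is at least $-2q^2$. Finally,
\[
 2vq^2=\frac{2H'(\abs y)^2}u\le\frac{8R^2}b=\eta b,
\]
and so $\Phi\ge0$.
\end{proof}

\subsection{Noise}\label{sec:noise}

Define $F=1$ on $A$ and
\[
 F(z)=\Bigl(\frac{2b-r}{u(z)}\Bigr)^p,\qquad z\notin A .
\]

\begin{lemma}[Superharmonic barrier]\label{lem:noise}
For every $z\in\R^{n+1}$ and every random vector $\zeta$ with a
rotation-invariant law, $\E F(z+\zeta)\le F(z)$.
\end{lemma}

\begin{proof}
On the open set $\{u>0\}$ we have $\Delta u=n/\abs z$ and
$\abs{\nabla u}^2=2u/\abs z$. Since $n=2p+2$,
\[
 \Delta u^{-p}=\frac{p\,u^{-p-1}}{\abs z}\bigl(2(p+1)-n\bigr)=0 .
\]
Thus $F$ is the minimum of two harmonic functions on $\{u>0\}$, and it is
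constant on $\{u<2b-r\}$. These two open sets cover $\R^{n+1}$, so $F$ is
continuous and superharmonic. Its average over any sphere centered at $z$
is therefore at most $F(z)$. A rotation-invariant law is a mixture of
uniform laws on centered spheres.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{sec:proof}

\begin{proof}
It suffices to treat $d=n+1$. In higher dimension, add
$\frac{1+m}2\abs{y'}^2$ to $U$ and $\bar U$, where $y'$ collects the extra
coordinates. The first $n+1$ coordinates of an explicit scheme then form
an explicit scheme for \eqref{eq:U}, with the same filtration.

Lemmas~\ref{lem:class} and~\ref{lem:bulk} give the stated properties of
$U$, $A$, $B$ and $\bar\pi$. To finish (ii), take
\[
 h_0=0,\quad \zeta_1\sim\cN\Bigl(0,\frac{1+m}m\Id\Bigr),\qquad
 h_1=\frac1{1+m},\quad \zeta_2\sim\cN\Bigl(0,\frac1{1+m}\Id\Bigr),
\]
with independent noises. For $\bar U$, the step $h_1$ annihilates $y$ and
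divides $x-b$ by $1+m$. The variances of $Z_2$ are then $1/m$ in $x$ and
$1/(1+m)$ in each coordinate of $y$, as required.

For (i), let $T=\inf\{k:Z_k\in A\}$ and
\[
 F_*=\Bigl(1-\frac r{2b}\Bigr)^p\le e^{-pr/(2b)}.
\]
On $\{T>k\}$ we have $u(Z_k)>2b-r\ge b$. Lemma~\ref{lem:noise}, applied
conditionally on $\cF_k$, and then Lemma~\ref{lem:gradient}, give on this
event
\[
 \E[F(Z_{k+1})\mid\cF_k]\le F\bigl(Z_k-h_k\nabla U(Z_k)\bigr)
 \le(1-\eta)^{-p}\max\{F(Z_k),F_*\}.
\]
Hence $a_k=\E F(Z_{k\wedge T})$ satisfies
$a_{k+1}\le e^{2\eta p}(a_k+F_*)$. Also $a_0\le F_*$, since $Z_0\in B$.
Because $F=1$ on $A$, we obtain for every $N$
\[
 \Pp(T\le N)\le a_N\le(N+1)\exp\Bigl(2\eta pN-\frac{pr}{2b}\Bigr).
\]
Choose
\[
 N=\Bigl\lfloor\frac r{8b\eta}\Bigr\rfloor
  =\Bigl\lfloor\frac{\kappa\sqrt{\log\kappa}}{576\,L_0\,n}\Bigr\rfloor .
\]
For $\kappa\ge\kappa_0$ we have $c\kappa/\log\kappa\le N\le\kappa-1$. The
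exponent is at most
\[
 -\frac{pr}{4b}=-\frac p{64\sqrt{\log\kappa}}\le-2\log\kappa,
\]
which proves \eqref{eq:hitting}. Testing against $A$ bounds the total
variation distance from below by $2/5-1/\kappa\ge1/3$.
\end{proof}

\begin{remark}[The bound on the step size is needed]\label{rem:cap}
Suppose that steps of length $3/m$ were allowed, and let $j$ be the least
integer with $4^j\ge(1+m)/m$. In the scheme of part (ii), divide $\zeta_1$
by $2^j$, and insert $j$ noiseless steps of length $3/m$ just before
$\zeta_2$ is added. For $\bar U$ each of these multiplies $x-b$ by $-2$,
so the output still has law $\bar\pi$. With probability at least
$1-e^{-n}-2e^{-mb^2/8}\ge1-3\kappa^{-2}$, all gradients are evaluated in
$S$, where $\nabla U=\nabla\bar U$. The same schedule therefore samples
$\pi$ within $5\kappa^{-2}$ in $O(\log\kappa)$ iterations. It does so by
using the exact curvatures of this particular target.
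\end{remark}

\section{Proof of the lower bound for implicit schemes}\label{sec:implicit}

The potential in this section is a quadratic plus a small force along the
wide direction. The force acts only when the narrow directions have their
typical amplitude. It displaces the target, but long implicit steps never
feel it. The notation is independent of
Sections~\ref{sec:potential} and~\ref{sec:explicit}.

Take $L=2$, $m=4/\kappa$, $K=m/2$ and $n=d-1$. Fix a smooth
$\varphi:[0,\infty)\to[0,1]$ that is supported in $[1/2,2]$ and equals $1$
on $[3/4,3/2]$. The function $(t,s)\mapsto\sin(t)\varphi(\abs s)$ on
$\R\times\R^n$ has gradient and Hessian bounded in norm by a constant
$C_1\ge1$ that does not depend on $n$. Put $\delta=1/(200C_1)$. With
$t=x\sqrt{m/n}$, define
\[
 U(x,y)=\frac m2x^2+\frac12\abs y^2+G(x,y),\qquad
 G(x,y)=\delta n\sin(t)\,\varphi\bigl(\abs y/\sqrt n\bigr),
\]
and let $D=\{\abs t\le\delta/4\}$. The Hessian of $U$ lies between
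$\frac12$ and $\frac32$ times $\operatorname{diag}(m,\Id_n)$, so
$U\in\cU^d_{K,L}$. Moreover,
\begin{equation}\label{eq:G}
 \abs{\partial_xG}\le\delta\sqrt{mn},\qquad
 \abs{\nabla_yG}\le\frac{\sqrt n}{200},\qquad
 \nabla G=0\ \text{ if }\abs y\le\frac{\sqrt n}2 .
\end{equation}
In particular $z_*=0$.

\begin{lemma}[Displacement of the target]\label{lem:slab}
If $n$ is larger than an absolute constant, then
$\pi(D)\le e^{-n\delta^2/5}$.
\end{lemma}

\begin{proof}
Let $\E_0$ denote expectation under the Gaussian law obtained by dropping
$G$, under which $t\sim\cN(0,1/n)$ and $y\sim\cN(0,\Id_n)$ are
independent. Then $\pi(D)=\E_0[e^{-G};D]/\E_0e^{-G}$, and the numerator is
at most $e^{n\delta^2/4}$. For large $n$, the factor $\varphi$ equals $1$
with probability at least $1/2$. For $-\delta\le t\le-0.9\delta$,
\[
 -\delta\sin t-\frac{t^2}2\ge0.495\,\delta^2-\frac{\delta^4}6
 \ge0.45\,\delta^2 .
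\]
So the denominator is at least
$\frac\delta{20}\sqrt{n/(2\pi)}\,e^{0.45n\delta^2}$, which is at least
$e^{0.45n\delta^2}$ for large $n$.
\end{proof}

Consider an implicit scheme $Z_k=(X_k,Y_k)$ with $Z_0=0$. Let $W_k$ stand
for either $X_k$ or $Y_k$, with curvature and dimension
$(\lambda,q)=(m,1)$ or $(1,n)$, respectively. Let $e_k$ be the
corresponding block of $\nabla G(\bar Z_k)$, and write $\xi_{k+1}$ also
for the corresponding block of the noise. Solving \eqref{eq:implicit}
gives
\[
 W_{k+1}=a_kW_k+\sigma_k\xi_{k+1}-\beta_ke_k,
\]
where, dropping the index $k$,
\[
 a=\frac{1-(1-\theta)h\lambda}{1+\theta h\lambda},\qquad
 \sigma=\frac{\sqrt{2h}}{1+\theta h\lambda},\qquad
 \beta=\frac h{1+\theta h\lambda}.
\]
Here $1-a=\lambda\beta$, and $1+a\ge2/(1+\theta h\lambda)$ because
$\theta\ge1/2$. Therefore
\begin{equation}\label{eq:coefficients}
 1-a^2\ge\lambda\sigma^2,\qquad
 1-\abs a\ge\frac{\min\{h\lambda,2\}}{1+\theta h\lambda}.
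\end{equation}
Split $W_k=\Gamma_k+E_k$, where $\Gamma_0=E_0=0$ and
\[
 \Gamma_{k+1}=a_k\Gamma_k+\sigma_k\xi_{k+1},\qquad
 E_{k+1}=a_kE_k-\beta_ke_k .
\]
The process $\Gamma$ need not be Gaussian, since its coefficients may
depend on the past. It still has Gaussian-type tails.

\begin{lemma}[Exponential moment under feedback]\label{lem:moment}
For every $k\ge0$, $\E\exp(\lambda\abs{\Gamma_k}^2/4)\le(k+1)e^q$.
\end{lemma}

\begin{proof}
Put $\Psi_k=\exp(\lambda\abs{\Gamma_k}^2/4)$ and
$\omega=\lambda\sigma_k^2/2$. By \eqref{eq:coefficients},
$\omega\le1/2$ and $a_k^2\le1-2\omega\le(1-\omega)^2$. A Gaussian
integral gives
\[
 \E[\Psi_{k+1}\mid\cF_k]
 =(1-\omega)^{-q/2}\,\Psi_k^{a_k^2/(1-\omega)}
 \le(e^q)^\omega\,\Psi_k^{1-\omega}\le\Psi_k+e^q .
\]
Take expectations and sum, using $\Psi_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:implicit}]
Let $N=\lfloor1/(3200m)\rfloor$, and use superscripts to distinguish the
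two blocks. Consider the event that, for all $k\le N$,
\[
 \abs{\Gamma^y_k}\le3\sqrt n,\qquad \abs{\xi^y_k}\le3\sqrt n,\qquad
 \abs{\Gamma^x_k}\le\frac\delta8\sqrt{n/m}.
\]
By Lemma~\ref{lem:moment}, Markov's inequality and a union bound, it fails
with probability at most $\kappa^2(2e^{-n}+e^{1-n\delta^2/256})$. If $C$
is large enough, this bound and the bound in Lemma~\ref{lem:slab} are both
at most $1/\kappa$.

On this event we show by induction that, for $k\le N$,
\begin{equation}\label{eq:induction}
 \abs{E^y_k}\le\sqrt n,\qquad \abs{E^x_k}\le400\,k\,\delta\sqrt{mn}.
\end{equation}
Suppose \eqref{eq:induction} holds at some $k<N$, so that
$\abs{Y_k}\le4\sqrt n$.

\emph{Long steps: $h_k\ge400$.} By \eqref{eq:implicit},
\[
 (1+\theta_kh_k)\bar Y_k
 =Y_k+\theta_k\sqrt{2h_k}\,\xi^y_{k+1}-\theta_kh_ke^y_k .
\]
With \eqref{eq:G}, this yields
\[
 \frac{\abs{\bar Y_k}}{\sqrt n}
 \le\frac8{h_k}+3\sqrt{\frac2{h_k}}+\frac1{200}<\frac12 .
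\]
Hence $\nabla G(\bar Z_k)=0$. Since $\abs{a_k}\le1$ in both blocks,
neither remainder grows.

\emph{Short steps: $h_k<400$.} In the $y$ block, \eqref{eq:coefficients}
gives $\beta_k\le200(1-\abs{a_k})$. Thus
$\beta_k\abs{e^y_k}\le(1-\abs{a_k})\sqrt n$, and
$\abs{E^y_{k+1}}\le\sqrt n$. In the $x$ block, $\beta_k\le400$, so
$\abs{E^x}$ grows by at most $400\delta\sqrt{mn}$.

This proves \eqref{eq:induction}. By the choice of $N$, it gives
$\abs{E^x_k}\le\frac\delta8\sqrt{n/m}$. Consequently
$\abs{X_k}\le\frac\delta4\sqrt{n/m}$, that is, $Z_k\in D$, for all
$k\le N=\lfloor\kappa/12800\rfloor$.
\end{proof}

\section{Proofs of the upper bounds}\label{sec:upper}

\subsection{Gaussian targets}

The schedule imitates \eqref{eq:ULA} with a geometrically decreasing
sequence of step sizes. Each unstable step is replaced by a block of
Chebyshev steps with about the same total length.

\begin{proof}[Proof of Proposition~\ref{prop:gaussian}]
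Take $L=1$ and $K=1/\kappa$. For an integer $j\le0$, block $j$ is a single
gradient step of length $4^j$, and we put $P_j(\lambda)=1-4^j\lambda$. For
$j\ge1$, let $q=2^j$ and $a=4^{-j}$, and put
\[
 P_j(\lambda)=T_q\Bigl(\frac{1+a-2\lambda}{1-a}\Bigr)\Big/
              T_q\Bigl(\frac{1+a}{1-a}\Bigr),
\]
where $T_q$ is the Chebyshev polynomial of degree $q$. Block $j$ then
consists of $q$ gradient steps whose lengths are the reciprocals of the
roots of $P_j$. These roots lie in $(a,1)$, so all steps in block $j$ have
length at most $4^j$. Their total length is $\tau_j=-P_j'(0)$. In both
cases, noise of variance $2\tau_j$ is added at the end of the block and
nowhere else.

For $j\ge1$, write $(1+a)/(1-a)=\cosh\vartheta$. Then
$\tanh(\vartheta/2)=1/q$, so $q\vartheta\ge2$. It follows that
$\tau_j=4^j\tanh(q\vartheta)\in[4^j/2,4^j]$ and that
$\abs{P_j}\le1/\cosh2<1/e$ on $[a,1]$.

Fix an eigenvalue $\lambda\in[1/\kappa,1]$ of the Hessian, and put
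$\epsilon_j=4^j\lambda$. If $\epsilon_j\le1$, every factor of
$P_j(\lambda)$ lies in $[0,1]$, so
$1-\tau_j\lambda\le P_j(\lambda)\le e^{-\tau_j\lambda}$. Together with the
bound on $[a,1]$, this gives for every $j$
\begin{equation}\label{eq:block}
 P_j(\lambda)^2\le e^{-\min\{1,\epsilon_j\}},\qquad
 \abs{P_j(\lambda)^2-1+2\tau_j\lambda}\le2\epsilon_j^2 .
\end{equation}

Let $M=\lceil300\sqrt d/\eps\rceil$, $J=\lfloor\log_4\kappa\rfloor$ and
$J'=\lceil\log_4M\rceil$. For $j=J,J-1,\dots,-J'$ in turn, run block $j$
exactly $M$ times. All step sizes are at most $4^J\le1/K$, and there are
at most $M(2\sqrt\kappa+J'+1)$ steps.

The iterates are Gaussian with mean $z_*$, and their covariance is
diagonal in an eigenbasis of the Hessian. Write the variance in the mode
$\lambda$ as $(1+\Delta)/\lambda$. One block replaces $\Delta$ by
$P_j^2\Delta+P_j^2-1+2\tau_j\lambda$. Let $\Delta_j$ be the value after
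level $j$, with $\Delta_{J+1}=-1$, and let
$g_j=\max\{\epsilon_j,\epsilon_j^2\}$. Summing a geometric series in
\eqref{eq:block} gives
\[
 \abs{\Delta_j}\le e^{-M\min\{1,\epsilon_j\}}\abs{\Delta_{j+1}}+4g_j .
\]
Let $j_*$ be the least integer with $\epsilon_{j_*}\ge4/M$. Then
$-J'<j_*\le J$ and $\epsilon_{j_*}<16/M$. We have $g_{J+1}\ge1$,
$g_{j+1}\le16g_j$ and $128e^{-4}<4$. Downward induction therefore gives
$\abs{\Delta_j}\le8g_j$ for $j_*\le j\le J+1$. Hence
\[
 \abs{\Delta_{-J'}}\le8\epsilon_{j_*}+4\sum_{j<j_*}\epsilon_j
 \le\frac{150}M\le\frac\eps{2\sqrt d}.
\]
Each mode contributes $\frac12(\Delta-\log(1+\Delta))\le\Delta^2/2$ to
$\KL(\Law(Z_N)\,\|\,\pi)$. Pinsker's inequality completes the proof.
\end{proof}

\subsection{General targets}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The lower bound is Theorem~\ref{thm:explicit}(i). For the upper bound we
use the following result of Durmus, Majewski and Miasojedow
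\cite[Proposition~2]{DMM}. If $U$ is convex with $L$-Lipschitz gradient,
$0<h\le1/L$, and $\nu_k$ is the law of the $k$th iterate of
\eqref{eq:ULA}, then
\[
 2h\,\KL(\nu_{k+1}\,\|\,\pi)
 \le W_2^2(\nu_k,\pi)-W_2^2(\nu_{k+1},\pi)+2h^2Ld,
\]
where $W_2$ is the quadratic Wasserstein distance. Start at $z_*$. Then
$W_2^2(\nu_0,\pi)\le d/K$, by strong convexity and the identity
$\int(z-z_*)\cdot\nabla U\,d\pi=d$. Take $h=1/(16Ld)$ and
$N=\lceil128\kappa d^2\rceil$, and freeze the chain at an independent
uniform time in $\{1,\dots,N\}$. This is an explicit scheme. By convexity
of relative entropy,
\[
 \KL(\Law(Z_N)\,\|\,\pi)\le\frac d{2KhN}+hLd\le\frac18,
\]
and Pinsker's inequality gives total variation error at most $1/4$.
\end{proof}

\section{Consequences, scope and open problems}\label{sec:discussion}

A proposed accelerated sampler is commonly tested in two ways: by
computing its rate on Gaussians, and by checking that it accelerates as an
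optimizer once the noise is removed. The schemes in \cite{BouRabee} pass
the first test and fail the second. The class \eqref{eq:explicit} contains
schedules passing each of the two tests, yet none of its members samples
with an exponent below one. By Theorem~\ref{thm:explicit}(ii), even a
Gaussian approximation that is accurate to $1/\kappa$ in total variation
does not predict the cost.

The filtration in \eqref{eq:explicit} may contain other processes. The
theorem therefore applies to each member of an ensemble whose members
influence only one another's step sizes and temperatures. This includes
parallel tempering with unadjusted Langevin moves, viewed as an exchange
of temperatures between walkers. It also includes the OBABO splitting with
complete velocity refreshment and any step sizes up to $\sqrt{2/K}$, since
its positions follow \eqref{eq:ULA} with $h$ replaced by $h^2/2$.

These are lower bounds for classes of algorithms, and they do not
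determine the oracle complexity of log-concave sampling. They do not cover
rules that accept, reject or duplicate a move after seeing its noise. Nor
do they cover noise that is correlated across steps, stabilized
Runge--Kutta methods \cite{SKROCK}, or combinations of explicit and
implicit steps such as the trapezoidal rule.

Three problems remain. First, Remark~\ref{rem:cap} shows that steps longer
than $1/K$ can help on a known target, but we do not know whether one
schedule with such steps, or with negative steps, can accelerate over all
of $\cU^d_{K,L}$. Second, our examples have dimension growing slowly with
$\kappa$, and the optimal exponent for predetermined schedules in a fixed
dimension is not settled here. Third, convexity of $u$ and the identity
$\nabla u\cdot\nabla v=0$ give
\[
 u(z_{k+1})-u(z_k)\ge\beta_k\bigl(u(z_k)-u(z_{k-1})\bigr)
\]
along heavy-ball iterations for any function of $v$, whatever the step
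sizes and momenta $\beta_k\ge0$. It would be interesting to turn this
inequality into a sharp tradeoff between the lifetime of the momentum and
the speed-up that scheduled kinetic samplers can achieve.

\end{document}
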